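\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title[Connected Stable Rank of $C(X)$-algebras]{A Short Proof of the Connected Stable Rank Estimate for $C(X)$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nirbhay and Vaidyanathan bounded the connected stable rank of a $C(X)$-algebra in terms of its fibers. We give a short and elementary proof of their theorem, in which nonstable K-theory is replaced by a single formula for gluing paths. We then recover their estimate for group $C^{\ast}$-algebras.
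\end{abstract}
\maketitle

The connected stable rank (csr) of a unital $C^{\ast}$-algebra, defined by Rieffel \cite{rieffel}, records the length from which the spaces of unimodular vectors over the algebra are connected. When the algebra is fibered over a space, one would like to read this number off the fibers. The purpose of this paper is to give a simple proof of the following result of Nirbhay and Vaidyanathan \cite[Theorem 1]{nv}. As in their paper, $C(X)$-algebras are unital by definition, and need be neither continuous nor separable.

\begin{mainthm}\label{main: fields}
If $A$ is a $C(X)$-algebra over a compact metric space $X$ of covering dimension $N<\infty$, then
\[
csr(A) \leq \sup_{x\in X} csr(C(\T^N)\otimes A(x)).
\]
\end{mainthm}

The proof in \cite{nv} settles dimension zero separately. In higher dimensions, it builds invertible matrices over the members of a finite closed cover and patches them one at a time. The patching is imported from the work of Vaidyanathan on pullbacks \cite[Theorem 2.14]{prahlad}. It requires control of the maps $GL_{n-1}\to GL_n$ on $\pi_0$ and $\pi_1$, which in turn comes from the Corach--Larotonda fibration and from estimates for the general stable rank.

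We need none of this, because we patch paths of vectors rather than matrices. Two paths that are unimodular over two closed sets, and homotopic over their intersection, can be glued by substituting a Urysohn function for the homotopy parameter (Lemma \ref{lem: glue}). So if two unimodular vectors cannot be joined, we may cut a minimal closed set over which this happens, and find an essential loop over the cut. Each cut lowers the dimension and adds one circle, and after at most $N$ cuts we arrive at a single fiber. Beyond textbook material, we use only two standard properties of the fiber norms, and the equality of covering and inductive dimension.

The induction on dimension, with $C(\T)\otimes A$ appearing over the boundary, is retained from \cite{nv}; a similar induction occurs in \cite{seth}. The two devices that shorten the argument are classical in topology. Minimal closed sets are used to produce Cantor manifolds, and the substitution is the one in Borsuk's homotopy extension theorem (see \cite[Chapter VI]{hw} for both).

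For completeness, we also deduce \cite[Theorem 2]{nv}. The remaining main result of that paper, on Rokhlin actions, is independent of these two and is not discussed here.

\begin{mainthm}\label{main: groups}
Let $0\to \Gamma\to G\to \mathbb{Z}^m\to 0$ be a central extension of discrete groups, with $\Gamma$ finitely generated of rank $r$. Then
\[
csr(C^{\ast}(G)) \leq \biggl\lceil \frac{r+m}{2}\biggr\rceil + 1.
\]
\end{mainthm}

\section{Preliminaries}

\subsection{Stable ranks}

Let $D$ be a unital $C^{\ast}$-algebra. We regard $a\in D^n$ as a column, and call it \emph{unimodular} if $ba=1$ for some row $b$ over $D$. These columns form the set $Lg_n(D)$, on which the identity component $GL_n^0(D)$ of $GL_n(D)$ acts. (The zero algebra is allowed, and $Lg_n(0)$ is a point.)

\begin{definition}
The \emph{connected stable rank} $csr(D)$ is the infimum of the integers $m\geq 1$ such that this action is transitive for every $n\geq m$.
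\end{definition}

For $a\in D^n$, put
\[
c(a) := (1+a^{\ast}a)^{-1} \in D, \quad\text{where } a^{\ast}a = \sum_{i=1}^n a_i^{\ast}a_i.
\]
The map $c$ is continuous and commutes with unital $\ast$-homomorphisms. The next lemma is well known; part (2) is \cite[Corollary 8.5]{rieffel}.

\begin{lemma}\label{lem: basic}
Let $D$ be a unital $C^{\ast}$-algebra.
\begin{enumerate}
\item A vector $a\in D^n$ is unimodular if and only if $\|c(a)\|<1$. Hence $Lg_n(C(K,D)) = C(K,Lg_n(D))$ for every compact Hausdorff space $K$.
\item $GL_n^0(D)$ acts transitively on $Lg_n(D)$ if and only if $Lg_n(D)$ is connected.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The inequality $\|c(a)\|<1$ says that $a^{\ast}a$ is invertible. In that case, $(a^{\ast}a)^{-1}a^{\ast}$ is a left inverse of $a$. Conversely, $ba=1$ gives $1 = a^{\ast}b^{\ast}ba \leq \|b\|^2a^{\ast}a$. The last assertion holds because the norm of a function in $C(K,D)$ is attained.

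(2) The orbits are connected. They are also open: if $ba=1$ and $a'$ is close to $a$, then $I_n+(a'-a)b$ lies in $GL_n^0(D)$ and sends $a$ to $a'$. So the orbits are the components.
\end{proof}

\subsection{$C(X)$-algebras}

Let $X$ be a compact Hausdorff space. A \emph{$C(X)$-algebra} is a unital $C^{\ast}$-algebra $A$ together with a unital $\ast$-homomorphism from $C(X)$ into its center. The \emph{fiber} $A(x)$ is the quotient of $A$ by the closed ideal generated by the functions vanishing at $x$, and $a(x)$ is the image of $a$ in it. Thus $(ga)(x) = g(x)a(x)$ for $g\in C(X)$. For each $a\in A$, by \cite[Lemma 2.1]{dadarlat},
\begin{equation}\label{eqn: norm}
x\mapsto \|a(x)\| \text{ is upper semi-continuous, and } \|a\| = \max_{x\in X}\|a(x)\|.
\end{equation}
Since tensoring with $C(\T)$ is exact, $C(\T,A)$ is a $C(X)$-algebra with fibers $C(\T,A(x))$, the quotient maps being applied pointwise.

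\begin{remark}\label{rem: substitution}
Let $f:X\to [0,1]$ be continuous. As $C(X)$ acts centrally and $C([0,1])$ is nuclear, the rule $g\otimes a\mapsto (g\circ f)a$ defines a $\ast$-homomorphism $\sigma_f: C([0,1],A)\to A$. It sends each constant function to its value, and
\[
\sigma_f(F)(x) = F(f(x))(x) \qquad (F\in C([0,1],A),\ x\in X),
\]
as one sees on elementary tensors.
\end{remark}

\subsection{Notational conventions}

We abbreviate $C(\T^k,D)$ to $\T^kD$, so that $\T^0D=D$. Homomorphisms are applied to vectors entrywise. For open subsets of Banach spaces, we make no distinction between connectedness and path connectedness.

The small inductive dimension is denoted by $\ind$. Thus $\ind Y=-1$ means that $Y$ is empty, and $\ind Y\leq N$ means that $Y$ has a base of open sets $U$ with $\ind \partial U\leq N-1$. It does not increase on passing to subspaces, and for compact metric spaces it equals the covering dimension \cite[Theorems 1.1.2 and 1.7.7]{engelking}.

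\section{$C(X)$-algebras}

In this section we prove Theorem \ref{main: fields}. Fix $n\geq 1$ and a compact Hausdorff space $X$. If $A$ is a $C(X)$-algebra, we say that $a\in A^n$ is \emph{unimodular at $x$} if $a(x)\in Lg_n(A(x))$. For a closed set $Y\subset X$, let
\[
L_A(Y) := \{a\in A^n : a \text{ is unimodular at every point of } Y\}.
\]
All these sets lie in the one Banach space $A^n$, so that no paths or homotopies will have to be lifted from quotients.

\begin{lemma}\label{lem: sets}
Let $A$ be a $C(X)$-algebra and let $Y\subset X$ be closed.
\begin{enumerate}
\item $L_A(Y)$ is open in $A^n$. If $K\subset L_A(Y)$ is compact, then there is an open set $W\supset Y$ such that every vector in $K$ is unimodular at every point of $W$.
\item $L_A(X) = Lg_n(A)$ and $L_{\T A}(Y) = C(\T, L_A(Y))$.
\item If $Lg_n(A(y))$ is connected, then so is $L_A(\{y\})$.
\end{enumerate}
\end{lemma}
\begin{proof}
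By Lemma \ref{lem: basic}, $a$ is unimodular at $x$ if and only if $\|c(a)(x)\|<1$. This is an open condition on $(x,a)\in X\times A^n$, by \eqref{eqn: norm} and the inequality
\[
\|c(a')(x')\| \leq \|c(a)(x')\| + \|c(a')-c(a)\|.
\]
So (1) follows from the tube lemma. The first equality in (2) follows from $\|c(a)\| = \max_x\|c(a)(x)\|$, and the second from $Lg_n(\T A(y)) = C(\T,Lg_n(A(y)))$. For (3), the quotient map $A^n\to A(y)^n$ is an open surjection whose point preimages are convex. Under such a map, the preimage of a connected open set is connected.
\end{proof}

The next lemma is the only patching that we do.

\begin{lemma}\label{lem: glue}
Let $Z_0,Z_1\subset X$ be closed sets such that $L_{\T A}(Z_0\cap Z_1)$ is connected. If $v$ and $w$ are joined by a path $\gamma_0$ in $L_A(Z_0)$ and by a path $\gamma_1$ in $L_A(Z_1)$, then they are joined by a path in $L_A(Z_0\cup Z_1)$.
\end{lemma}
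\begin{proof}
Write $S := Z_0\cap Z_1$. Both paths lie in $L_A(S)$, where every loop is null-homotopic because $C(\T,L_A(S)) = L_{\T A}(S)$ is connected. Hence there is a continuous map $H:[0,1]^2\to L_A(S)$ with
\[
H(0,t) = \gamma_0(t),\quad H(1,t) = \gamma_1(t),\quad H(s,0) = v,\quad H(s,1) = w.
\]
By Lemma \ref{lem: sets}(1), all the values of $H$ are unimodular at every point of some open set $W\supset S$. The closed sets $Z_0\setminus W$ and $Z_1\setminus W$ are disjoint, so there is a continuous $f:X\to [0,1]$ equal to $0$ on the first and to $1$ on the second. Define
\[
\gamma(t) := \sigma_f\bigl(H(\cdot,t)\bigr).
\]
By Remark \ref{rem: substitution}, $\gamma$ is a path in $A^n$ from $v$ to $w$, and
\[
\gamma(t)(x) = H(f(x),t)(x).
\]
If $x\in W$, this vector is unimodular by the choice of $W$. If $x\in Z_i\setminus W$, it equals $\gamma_i(t)(x)$, and is again unimodular. Thus $\gamma$ lies in $L_A(Z_0\cup Z_1)$.
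\end{proof}

We now show that disconnectedness can always be detected in a single fiber, at the cost of at most one circle for each dimension.

\begin{theorem}\label{thm: descent}
Let $A$ be a $C(X)$-algebra, and let $Y\subset X$ be closed with $\ind Y\leq N$. If $L_A(Y)$ is disconnected, then $Lg_n(\T^kA(y))$ is disconnected for some $y\in Y$ and some $0\leq k\leq N$.
\end{theorem}
\begin{proof}
We induct on $N\geq -1$, for all $A$ and $Y$ at once. The case $N=-1$ is vacuous, since $L_A(\emptyset) = A^n$ is connected.

Let $N\geq 0$, and take $v,w$ in different components of $L_A(Y)$. Call a closed set $Z\subset Y$ \emph{bad} if no path in $L_A(Z)$ joins $v$ to $w$. Then $Y$ is bad and $\emptyset$ is not. The intersection of a chain of bad sets is bad. Indeed, a path that is unimodular over the intersection is unimodular over an open neighbourhood of it by Lemma \ref{lem: sets}(1), and by compactness this neighbourhood contains a member of the chain. So Zorn's lemma gives a minimal bad set $Z$.

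If $Z=\{y\}$, then $Lg_n(A(y))$ is disconnected by Lemma \ref{lem: sets}(3), and we take $k=0$.

Otherwise, $Z$ contains distinct points $y_0$ and $y_1$. Since $\ind Z\leq N$, the point $y_0$ has an open neighbourhood $U$ in $Z$ whose closure misses $y_1$, and whose boundary $S$ in $Z$ satisfies $\ind S\leq N-1$. The closed sets $\overline{U}$ and $Z\setminus U$ are proper subsets of $Z$, so neither is bad. Their union $Z$ is bad and their intersection is $S$, so $L_{\T A}(S)$ is disconnected by Lemma \ref{lem: glue}. The induction hypothesis, applied to $\T A$ and $S$, now gives $y\in S$ and $0\leq k\leq N-1$ such that $Lg_n(\T^{k+1}A(y))$ is disconnected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main: fields}]
Let $n$ be any integer with $n\geq csr(\T^NA(x))$ for all $x\in X$. By Lemma \ref{lem: basic}, each space $Lg_n(\T^NA(x)) = C(\T^N,Lg_n(A(x)))$ is connected. For $k\leq N$, restriction to a coordinate subtorus maps this space onto $Lg_n(\T^kA(x))$, which is therefore connected as well. Since $\ind X = N$, Theorem \ref{thm: descent} shows that $L_A(X) = Lg_n(A)$ is connected. This holds for every such $n$, so the estimate follows from Lemma \ref{lem: basic}(2).
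\end{proof}

\begin{remark}
The metric was used only to know that $\ind X\leq N$, so the estimate holds for every compact Hausdorff space with this property. The case $N=0$ is the result on zero dimensional spaces in \cite[Theorem 2.2]{nv}.
\end{remark}

\subsection{Application to Group $C^{\ast}$-algebras}

A \emph{noncommutative $d$-torus} is the universal $C^{\ast}$-algebra generated by unitaries $u_1,\ldots,u_d$ subject to relations $u_ju_k = \lambda_{jk}u_ku_j$, where $\lambda_{jk} = \overline{\lambda_{kj}}\in \T$ and $\lambda_{jj}=1$. Rieffel proved that its connected stable rank is at most $2$ whenever some $\lambda_{jk}$ is not a root of unity \cite[Section 8]{rieffel3} (see also \cite[Proposition 2.7]{rieffel2}). Following \cite{nv}, we combine his result with two applications of Theorem \ref{main: fields}.

\begin{proof}[Proof of Theorem \ref{main: groups}]
Since $\Gamma$ is central, $C^{\ast}(G)$ is a $C(\widehat{\Gamma})$-algebra, and the dual group $\widehat{\Gamma}$ is a finite disjoint union of $r$-tori. Lift a basis of $\mathbb{Z}^m$ to $g_1,\ldots,g_m\in G$. Then $G$ is presented by adjoining the $g_j$ to $\Gamma$, subject to the centrality of $\Gamma$ and relations $g_jg_k = z_{jk}g_kg_j$ with $z_{jk}\in\Gamma$. So the fiber at $\chi\in\widehat{\Gamma}$ is the noncommutative $m$-torus with $\lambda_{jk} = \chi(z_{jk})$. Tensoring it with $C(\T^r)$ gives a noncommutative $d$-torus $D$, where $d=r+m$. By Theorem \ref{main: fields}, it is enough to show that $csr(D)\leq \lceil d/2\rceil+1$.

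If one of the constants of $D$ is not a root of unity, then $d\geq 2$ and Rieffel's result applies. Otherwise, choose $q\geq 1$ with $\lambda_{jk}^q=1$ for all $j,k$. The central unitaries $u_1^q,\ldots,u_d^q$ make $D$ a $C(\T^d)$-algebra. Each fiber is spanned by the monomials $u_1^{i_1}\cdots u_d^{i_d}$ with $0\leq i_j<q$, so it is a finite direct sum of matrix algebras $M_{\ell}(\C)$. Now $Lg_n(M_{\ell}(\C))$ is homotopy equivalent to the Stiefel manifold of $\ell$-frames in $\C^{n\ell}$, which is $2\ell(n-1)$-connected. Hence $C(\T^d,Lg_n(M_{\ell}(\C)))$ is connected for all $n\geq \lceil d/2\rceil+1$, and Theorem \ref{main: fields} gives the required bound on $csr(D)$.
\end{proof}

We close by following the proof of Theorem \ref{thm: descent} in the simplest case where a circle is needed.

\begin{example}
Let $X=\T$, $A=C(\T)$ and $n=1$, and take $v=1$ and $w(z)=z$. The function $w$ has a continuous logarithm on every proper closed subset of $\T$, but not on $\T$, so the minimal bad set is the whole circle. Cut it at $\pm 1$. Over the two arcs $\theta\in[0,\pi]$ and $\theta\in[-\pi,0]$, where $z=e^{i\theta}$, we may join $v$ to $w$ by $t\mapsto e^{it\theta}$. In the fiber at $-1$, these paths are $e^{i\pi t}$ and $e^{-i\pi t}$, and together they wind once around $Lg_1(\C) = \C\setminus\{0\}$. Thus the disconnectedness of $Lg_1(A)$ is detected by $\T A(-1)$, although every fiber has connected stable rank one.
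\end{example}

\end{document}
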